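\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{property}[theorem]{Property}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\opt}{\textsc{opt}\xspace}
\newcommand{\alg}{\textsc{alg}\xspace}
\newcommand{\ip}{\textsc{ip}\xspace}
\newcommand{\case}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Restarts Help to Minimize the Weighted Makespan\\ with Arbitrary Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online minimization of the weighted makespan $\max_j w_jC_j$ on a single machine with restarts: a running job may be interrupted, at the price of losing all its progress. For arbitrary processing times, the optimal deterministic competitive ratio was known to lie between $1.46557$ and $2$. Since $2$ is the optimal ratio without restarts, it was open whether restarts help at all.

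We show that they do, by giving a deterministic $1.7167$-competitive algorithm. We also raise the lower bound to $1.64$, and to $5/3$ for algorithms that, like ours, interrupt only when a job arrives. Among those algorithms of this kind that always choose a heaviest waiting job, we determine the optimal ratio exactly. It is approximately $1.7549$.
\end{abstract}

\section{Introduction}
The \emph{weighted makespan} extends the classical makespan objective to jobs of unequal importance. Each job $j$ has a release time $r_j\ge0$, a processing time (or size) $p_j>0$ and a weight $w_j>0$. A schedule in which job $j$ completes at time $C_j$ costs $WC_{\max}=\max_j w_jC_j$. In the \emph{online} setting, a job and its parameters become known only at its release time. An online algorithm \alg is $R$-competitive if $\alg(I)\le R\cdot\opt(I)$ for every input $I$, where $\opt(I)$ is the optimal offline cost. Its \emph{competitive ratio} is the smallest such $R$. As usual, there is no restriction on its computation time.

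The objective goes back to Feng and Yuan~\cite{FY07}. On a single machine with preemption, it is optimal to run a heaviest available job at all times. Without preemption, Li~\cite{Li15} proved a lower bound of $2$ for deterministic online algorithms and gave a $3$-competitive algorithm. Chai et al.~\cite{CLLZ18} then attained the ratio $2$.

\emph{Restarts}, introduced by Shmoys, Wein and Williamson~\cite{SWW95}, lie between these two models. A job may be interrupted, but must later be processed again in full. An offline algorithm gains nothing from this, whereas an online algorithm can use it to revoke a decision. Restarts are known to improve the competitive ratio for the maximum delivery time~\cite{AHV00} and the total completion time~\cite{SP05} on one machine, and for the makespan on two identical machines~\cite{HKTWZ18}.

For the weighted makespan, Liang et al.~\cite{LLSYZ24} showed that the lower bound of $2$ persists if only one restart is allowed in total. Amouzandeh, Jansen, Pirotton, van Stee and Wambsganz~\cite{AJPSW} studied unlimited restarts, that is, the problem $1|r_j,\text{online},\text{restart}|WC_{\max}$. For jobs of equal size they gave a $1.274$-competitive algorithm, called \textsc{rw}, and a lower bound of $1.238$. For arbitrary sizes they proved a lower bound of $1.46557$. The best upper bound for arbitrary sizes remained the bound of $2$ from~\cite{CLLZ18}, which uses no restarts.

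Our main result is that restarts do help for arbitrary processing times. We give a deterministic algorithm with competitive ratio at most $R_1$, where
\[
R_1\approx1.71667\quad\text{is the positive root of}\quad (x-1)^3(x+1)=1 .
\]
We also prove a lower bound of $1.64$, so the algorithm is within $5\%$ of the best possible.

Call an algorithm \emph{arrival-driven} if it interrupts jobs only at release times. Call it \emph{greedy} if, in addition, it never starts a job while a job of larger weight is waiting. Our algorithm is arrival-driven, and \textsc{rw} is greedy. We prove a lower bound of $5/3$ for arrival-driven algorithms. For greedy algorithms we show that the optimal ratio is exactly $R_2$, where
\[
R_2\approx1.75488\quad\text{is the real root of}\quad x(x-1)^2=1 .
\]
Thus an arrival-driven algorithm can reach $R_1$ only by letting lighter jobs overtake heavier ones.

Several ingredients come from earlier work. Like \textsc{rw}, our algorithm combines a weight threshold with a time limit on interruptions, and as in~\cite{AJPSW} we analyze a block of consecutive jobs that ends with a critical job. Our lower bounds use the two devices of the general lower bound in~\cite{AJPSW}: a tiny heavy job that forces a restart, and a last job that fills up the offline schedule. Delaying a job until a time proportional to its size is a classical technique; see Hoogeveen and Vestjens~\cite{HV96}. What is new in the algorithm is that it compares the size of each job with a deadline derived from the current optimum. Jobs whose size is a small or a large fraction of their deadline cannot be interrupted at a harmful time. A job in the narrow range in between is set aside after an interruption, and slightly lighter jobs may then overtake it.

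\section{Lower bounds}\label{sec:lb}
An \emph{attempt} of a job lasts from a start of the job until it is interrupted or completes. In the latter case the attempt is \emph{successful}. A general algorithm may interrupt an attempt at any time.

\begin{theorem}\label{thm:lb}
Every deterministic online algorithm for $1|r_j,\text{online},\text{restart}|WC_{\max}$ has competitive ratio at least $1.64$. The ratio is at least $5/3$ if the algorithm is arrival-driven, and at least $R_2$ if it is greedy.
\end{theorem}

Fix an algorithm \alg, a target ratio $\rho\in[1.64,2)$ and a small $\delta>0$. The adversary \emph{wins} if it produces an input with $\alg(I)/\opt(I)\ge\rho-O(\delta)$. In this section we specify a weight through the \emph{deadline} $d_j=1/w_j$, so a schedule costs $\max_j C_j/d_j$.

A \emph{pin} is a job of size $\delta^2$ and a \emph{grain} is a job of size $\delta$. Our inputs contain $O(1/\delta)$ pins, which have total size $O(\delta)$. All deadlines are at least $1$, so a delay of $O(\delta)$ changes the cost by $O(\delta)$. We ignore such delays when describing offline schedules.

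All three constructions have the same \emph{opening}. At time $0$, release a job $x$ of size $1$ and deadline $\rho$. Whenever an attempt of $x$ that started before time $1$ has lasted for $\delta$ time units, release a pin with deadline $1$.

Suppose the input ends with the pin of an attempt that started at $s<1$. An offline schedule runs the pins on arrival and $x$ in $[s,s+1]$. Since $s<(s+1)/\rho$,
\begin{equation}\label{eq:opening}
\opt(I)\le (s+1)/\rho+O(\delta).
\end{equation}
If \alg completes this attempt, then the pin gives $\alg(I)\ge s+1$, and the adversary wins. The next lemma describes how to continue when $x$ has been delayed.

\begin{lemma}\label{lem:window}
Let $v\ge1$ and $a>0$. Put $c=v+a$, $E=(1+a)/(\rho-1)$ and $D=\min\{\rho,E-a\}$, and assume that
\begin{equation}\label{eq:conditions}
\rho c\le v+1,\qquad v+3a\le D,\qquad D+a+1\ge\rho^2 .
\end{equation}
Suppose that, on the opening, \alg has not completed $x$ by time $v$ and starts no attempt of $x$ in $[1,v)$. Then the adversary can release a job $z$ of size $a$ and deadline $E$ at time $v+\delta$, and continue so that one of the following happens.
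\begin{enumerate}
\item[(i)] The adversary wins.
\item[(ii)] \alg completes an attempt of $x$ that started before time $1$, and the input consists only of the opening and $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $E\ge D+a\ge\rho^2-1>\rho$. The adversary uses two rules.
\begin{itemize}
\item When an attempt of $x$ that started at $s\ge v$ has lasted for $\delta$ time units, it releases a pin with deadline $\max\{s,c\}$.
\item Whenever the duration of an attempt of $z$ reaches a positive multiple of $\delta$, it releases a grain with deadline $\rho$.
\end{itemize}
Let $Y(t)$ be the total size of the grains released by time $t$. Let $\tau$ be the first time $t\ge v$ that is not interior to an attempt of $x$ or $z$ and satisfies $Y(t)\ge a$ or $t\ge c+Y(t)$. The rules are applied until time $\tau$ or until \alg completes $x$ or $z$, whichever comes first. Let $Y$ be the total size of all grains.

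An attempt of $x$ or $z$ that starts at $s\in[v,\tau)$ satisfies $Y(s)<a$ and $s<c+Y(s)<v+2a$. Hence $Y<2a$, and all grains arrive before time $v+3a$.

Consider the following offline schedule $M$. It runs $x$ in $[0,1]$, then the pins of the opening, and $z$ in $[v,c]$. Afterwards it runs the remaining pins and grains as early as possible, giving precedence to pins. Grains arrive at least $\delta$ apart, so they are finished by the later of $c+Y$ and the last arrival of a grain. This time is at most $v+3a\le\rho$. Thus $M$ costs at most $1+O(\delta)$.

\case{Case 1: \alg completes $x$.} The input ends. Let $s$ be the start of the successful attempt. If $s<1$, we have outcome (ii). Otherwise $v\le s<v+2a$. The first inequality in~\eqref{eq:conditions} gives $\rho c\le s+1$, and also
\[
(\rho-1)s<(\rho-1)v+\rho a\le1 .
\]
So the pin of this attempt completes after time $s+1\ge\rho\max\{s,c\}$, and the adversary wins by comparison with $M$.

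\case{Case 2: \alg completes $z$, at time $b$.} We have $b<v+3a\le D$. At time $b+\delta$, release a last job of size $D-b$ and deadline $\rho$. After time $b$, \alg must process this job, job $x$, and the grains released during the successful attempt of $z$. These grains have total size at least $a-\delta$. Hence some job with deadline $\rho$ completes no earlier than $D+a+1-\delta\ge\rho^2-\delta$.

An offline schedule runs $x$ in $[0,1]$, then all pins and grains as soon as they are available, the last job in $[b,D]$, and $z$ in $[D,D+a]$. Since $D\le\rho$ and $D+a\le E$, it costs at most $1+O(\delta)$, and the adversary wins.

\case{Case 3: Both $x$ and $z$ are unfinished at time $\tau$.} Put $F=\max\{\tau,c+Y\}$. If $F<E$, release a last job of size $E-F$ and deadline $E$ at time $\tau+\delta$. The schedule $M$ ends by time $F$, so appending this job shows $\opt(I)\le1+O(\delta)$.

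If $F=\tau$, then \alg finishes no earlier than $E+1+a$, because $x$ and $z$ remain to be done at time $\tau$. Otherwise $\tau<c+Y$, so $Y\ge a$. After time $v$, \alg spends at least $Y$ time units on interrupted attempts of $z$. It also processes $x$, $z$, the grains and the last job, so it finishes no earlier than
\[
v+Y+\bigl(1+a+Y+(E-c-Y)\bigr)\ge E+1+a .
\]
Since $E+1+a=\rho E$ and all deadlines are at most $E$, the adversary wins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
We show that the adversary wins in each setting, and let $\delta$ tend to zero.

\case{General algorithms.} Let $\rho=1.64$. Suppose first that just before time $1$, \alg is running an attempt of $x$ that started at $s\le0.4$. The adversary waits until this attempt ends, at some time $v\ge1$. If it is successful, the input ends and the adversary wins. If it is interrupted at $v>\rho(s+1)-1$, the input also ends. Then job $x$ gives $\alg(I)\ge(v+1)/\rho>s+1$, and the adversary wins by~\eqref{eq:opening}.

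Otherwise $v\le1.296$, and we use Lemma~\ref{lem:window} with $a=0.1$. Here $E=1.71875$ and $D=1.61875$, and~\eqref{eq:conditions} holds because
\[
0.64v+0.164<1,\qquad v+0.3\le1.596,\qquad 2.71875>\rho^2=2.6896 .
\]
Outcome (ii) is impossible, so the adversary wins.

If there is no such attempt just before time $1$, we use Lemma~\ref{lem:window} with $v=1$ and $a=0.2$. Here $E=1.875$ and $D=1.64$, and~\eqref{eq:conditions} reads $1.968\le2$, $1.6\le1.64$ and $2.84\ge2.6896$. In outcome (ii), the successful attempt started at some $s\in(0.4,1)$. Append $z$ to the schedule used for~\eqref{eq:opening}. Since $(s+1.2)/1.875\le(s+1)/1.64$ for $s\ge0.4$, the bound~\eqref{eq:opening} still holds, and the adversary wins here too.

\case{Arrival-driven algorithms.} Let $\rho=5/3$. All pins of the opening arrive before time $1+\delta$. If \alg ever fails to interrupt $x$ when such a pin arrives, the input ends. Then \alg must complete that attempt, and the adversary wins. Otherwise we use Lemma~\ref{lem:window} with $v=1$ and $a=0.2$. Now $E=1.8$ and $D=1.6$, so~\eqref{eq:conditions} holds, and outcome (ii) is impossible.

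\case{Greedy algorithms.} Let $\rho=R_2$ and $T=1/(\rho-1)=\rho(\rho-1)$. As before, we may assume that all attempts of $x$ started before time $1$ are interrupted. Release grains with deadline $\rho+\delta$ at times $1+\delta,1+2\delta,\dots$ up to time $\rho$. When an attempt of $x$ that started at $s\in[1,T)$ has lasted for $\delta$ time units, release a pin with deadline $s$. Running $x$ in $[0,1]$ and everything else as soon as possible costs at most $1+O(\delta)$.

If the successful attempt of $x$ starts at $s<T$, its pin costs at least $(s+1)/s>\rho$. Otherwise no grain starts before time $T+1$, because \alg is greedy. Then the last grain completes no earlier than $T+\rho-\delta=\rho^2-\delta$. In both cases the adversary wins.
\end{proof}

\section{An Algorithm for Jobs of Arbitrary Size}
We now present the algorithm Interrupt and Park (\ip). It has a parameter $R\in[R_1,R_2]$. Put
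\[
\alpha=R-1,\qquad \gamma=R-1/R .
\]
The conditions $R\ge R_1$ and $R\le R_2$ are equivalent to
\begin{equation}\label{eq:range}
\alpha^2(R^2-1)\ge1\qquad\text{and}\qquad \alpha^2R\le1,
\end{equation}
respectively. Since $0.716<\alpha<0.755$, we also have the following inequalities, which we use freely:
\[
\alpha^2>\tfrac12,\qquad 1/\alpha<R<2,\qquad 1-\alpha<\alpha^3,\qquad 1<\gamma<2\alpha .
\]

Let $\Sigma_t$ be an optimal offline schedule for the jobs released up to and including time $t$, and let $\lambda(t)$ be its cost. The \emph{deadline} of a released job $j$ at time $t$ is
\[
d_j(t)=\lambda(t)/w_j .
\]
The schedule $\Sigma_t$ meets all these deadlines. Over time, deadlines can only grow, and they all grow by the same factor.

We order the jobs by weight. Among equal weights, an earlier arrival counts as \emph{heavier}, and remaining ties are broken in a fixed way. A released job $j$ is
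\[
\text{\emph{big} at time $t$ if } d_j(t)<p_j/\alpha^2,\qquad
\text{\emph{tight} at time $t$ if } d_j(t)<Rp_j .
\]
By~\eqref{eq:range}, tight jobs are big. A job that is big (tight) at time $t$ has been big (tight) ever since it arrived.

These notions are motivated as follows. Jobs with deadline at most $D$ have total size at most $D$, so for them we can afford to waste all time up to $\alpha D$. Moreover, a job $x$ need not be interrupted after time $p_x/\alpha$, because from then on it delays newly arriving jobs by a factor of at most $R$. Hence only interruptions of big jobs can waste too much time. A tight job must start early in $\Sigma_t$, and we will be able to stop interrupting it at that point.

This leaves the jobs that are big but not tight, like job $x$ in Section~\ref{sec:lb}. When such a job is interrupted, we \emph{park} it until time $p_x/\alpha$ and use the machine for jobs that are almost as heavy. There is one exception. If a second long job of comparable or larger weight exists, the optimal schedule is so constrained that parking is unnecessary.

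\paragraph*{Algorithm IP}
A \emph{partner} of job $x$ is a job $z\ne x$ with $w_z\ge w_x/\gamma$ and $p_z>\alpha p_x$, whether finished or not. Job $x$ is \emph{eligible} at time $t$ if $t<p_x/\alpha$, it is big but not tight at $t$, and no partner of $x$ has been released by time $t$.

At any time, \ip first takes note of all completions and arrivals. It then applies the following rules in order.
\begin{description}
\item[Interrupting.] Suppose $x$ is running an attempt that started at $s$, and a heavier job $y$ arrives at time $u$. Then $y$ interrupts $x$ if at least one of the following holds.
\begin{enumerate}
\item[(I1)] $y$ is big at time $u$.
\item[(I2)] $w_y>Rw_x$ and $\alpha d_y(u)<s+p_x-u$.
\item[(I3)] $x$ is not tight at time $u$, and $\alpha d_y(u)<\min\{s,p_x\}$.
\end{enumerate}
\item[Parking.] If $x$ is interrupted at time $u$ and is eligible at $u$, it becomes \emph{parked}. It stays parked for as long as it is eligible. We set
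\[
\mu_x=\max\{1,u/p_x\},\qquad \gamma_x=\max\{1,R-\mu_x/R\}\le\gamma .
\]
\item[Selecting.] A parked job $x$ has \emph{priority} $w_x/\gamma_x$, and any other job has its weight as priority. Whenever the machine is free, consider the waiting job of highest priority. Parked jobs count as waiting, and ties are broken in favor of unparked jobs and then of heavier jobs. If this job is not parked, start it. Otherwise stay idle.
\end{description}
A parked job that ceases to be eligible never becomes eligible again, so each job is parked during at most one interval. Interruptions occur only at arrivals. Hence there are finitely many events and all jobs complete.

\subsection*{Analysis}
We first study tight jobs (Lemma~\ref{lem:tight}) and show that a job is parked late only if useful work has been done (Lemma~\ref{lem:work}). We then take a counterexample and ask what the machine does just before the block of jobs that ends too late. It is not idle (Property~\ref{prop:idle}) and does not run a heavy job (Property~\ref{prop:heavy}), so it runs a light job. This job has not overtaken any job of the block (Property~\ref{prop:pass}). Theorem~\ref{thm:ub} excludes the case that remains.

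The algorithm is invariant under scaling of time, so in each proof we may normalize the size of one job to $1$. We write $p(J)$ for the total size of a set $J$ of jobs.

\begin{observation}\label{obs:basic}
The following statements hold.
\begin{enumerate}
\item[(a)] If $y$ interrupts $g$ at time $u$ by (I1), then $u<p_y$ and $u<d_y(u)/2$. If it does so by (I2) or (I3), then $u<d_y(u)<p_g/\alpha$.
\item[(b)] When a job $g$ starts, every heavier waiting job $x$ is parked and satisfies $w_g\ge w_x/\gamma_x$.
\item[(c)] Suppose $x$ is big on arrival. From then until $x$ completes or becomes parked, the machine runs only $x$ and heavier jobs, and it is idle only while a heavier job is parked.
\end{enumerate}
\end{observation}
\begin{proof}
We always have $u+p_y\le d_y(u)$, and under (I1) also $d_y(u)<2p_y$. Both (I2) and (I3) imply $\alpha d_y(u)<p_g$. This proves (a). Statement (b) is the selection rule. For (c), a lighter job running at time $r_x$ is interrupted by (I1), and the rest follows from the selection rule.
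\end{proof}

\begin{lemma}\label{lem:tight}
Let $x$ be tight and unfinished at time $t$, and let $\sigma$ be its starting time in $\Sigma_t$. Then $\sigma<\alpha p_x$, and no job is interrupted in $(\sigma,t]$. If \ip starts $x$ at a time $s\le t$, then
\[
s\le\sigma/\alpha+\alpha p_x .
\]
\end{lemma}
\begin{proof}
Let $p_x=1$. We have $r_x\le\sigma\le d_x(t)-1<\alpha$. Job $x$ is tight throughout $[r_x,t]$, so it is not parked in this interval and Observation~\ref{obs:basic}(c) applies. For $v\in[r_x,t]$ and any job $y$ released by time $v$,
\begin{equation}\label{eq:scale}
d_y(t)=d_x(t)\,\frac{d_y(v)}{d_x(v)}<R\,\frac{d_y(v)}{d_x(v)} .
\end{equation}

\emph{Claim:} If $y$ is heavier than $x$ and big at some time $v\in[r_x,t]$, then $y$ precedes $x$ in $\Sigma_t$.

Indeed, $\Sigma_v$ completes both jobs by time $d_x(v)$, so $d_x(v)\ge1+p_y$. By~\eqref{eq:scale},
\[
d_y(t)<\frac{R\,p_y}{\alpha^2(1+p_y)}<\frac{4p_y}{1+p_y}\le1+p_y .
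\]
Thus $y$ would miss its deadline if it followed $x$. This proves the claim.

Suppose that $y$ interrupts a job $g$ at time $v\in(\sigma,t]$. Then $g$ is $x$ or a heavier job, so $y$ is heavier than $x$. Since $y$ arrives after $\sigma$, it follows $x$ in $\Sigma_t$, and so $d_y(t)>1$. By the claim, (I1) does not apply. If $g=x$, then (I3) does not apply either, and (I2) gives $d_y(t)<d_x(t)/R<1$. If $g\ne x$, then $1+p_g\le d_x(v)<R$, so $p_g<\alpha$. Observation~\ref{obs:basic}(a) and~\eqref{eq:scale} then give
\[
d_y(t)<\frac{R\,p_g}{\alpha(1+p_g)}<1 .
\]
Both cases are contradictory, so there is no interruption in $(\sigma,t]$.

If the machine is idle at time $v\in[r_x,t]$, some job $y$ heavier than $x$ is parked, and hence big, at $v$. By the claim, $p_y\le\sigma$, so $v<p_y/\alpha\le\sigma/\alpha$. Consequently, if $s>\sigma/\alpha$, the interval $[\sigma/\alpha,s)$ is covered by successful attempts of jobs heavier than $x$. Their total size is at most $d_x(t)-1<\alpha$.
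\end{proof}

\begin{lemma}\label{lem:work}
If $x$ becomes parked at time $u$, then the jobs heavier than $x$ that are completed by time $u$ have total size at least $\alpha(\mu_x-1)p_x$.
\end{lemma}
\begin{proof}
Let $p_x=1$. We may assume $\mu_x=u>1$. Since $x$ is eligible, $u<1/\alpha$ and no partner of $x$ arrives by time $u$. Let $s$ be the start of the interrupted attempt, and let $y$ be the interrupting job. Rule (I1) would give $p_y>u>1$ and make $y$ a partner. So (I2) or (I3) applies, and since $u>1$, either rule gives
\[
s>\alpha d_y(u)>\alpha u>\alpha .
\]
As $d_x(u)<2<u+1$, job $x$ precedes $y$ in $\Sigma_u$. Hence $r_x<d_y(u)-1<1/\alpha-1<\alpha$.

At any earlier interruption, $x$ was not parked, and the only possible reason is that it was tight. By Lemma~\ref{lem:tight}, such an interruption took place before time $\alpha$. Therefore $x$ is waiting and not parked throughout $[\alpha,s)$, and Observation~\ref{obs:basic}(c) applies.

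If there is no idle time in $[\alpha,s)$ and no interruption in $(\alpha,s]$, then heavier jobs of total size at least $s-\alpha>\alpha(u-1)$ complete by time $s$, as required.

Otherwise, at some time $v\in[\alpha,s]$ a job $g$ heavier than $x$ is in its parking interval or is interrupted. An interruption by (I1) would again provide a partner of $x$. In the remaining cases $v<p_g/\alpha$, so
\[
p_g>\alpha^2>1-\alpha>\alpha(u-1).
\]
It suffices to show that $g$ is completed by time $s$. If it is not, then by Observation~\ref{obs:basic}(b) it is parked at time $s$ and $w_x\ge w_g/\gamma$. We have $p_g\le\alpha$, because $g$ is not a partner of $x$. But then $x$ is a partner of $g$, so $g$ cannot be parked at time $s$.
\end{proof}

Now assume that $I$ is a counterexample, that is, $\ip(I)>R\cdot\opt(I)$. Let $d_j=\opt(I)/w_j$ be the final deadline of job $j$, so that $d_j(t)\le d_j$ at all times. Fix a \emph{critical} job, one whose completion time $C$ and final deadline $D$ satisfy
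\[
C>RD .
\]
Call a job \emph{heavy} if $d_j\le D$, and \emph{light} otherwise. The optimal schedule completes all heavy jobs by time $D$.

Let $[t,C]$ be the longest interval ending at $C$ that is filled with successful attempts of heavy jobs. Let $H$ be the set of these jobs and $r_H$ their earliest release time. Let $Q$ be the total size of the heavy jobs completed by time $t$. We have $C=t+p(H)$, $Q+p(H)\le D$ and $r_H+p(H)\le D$. Therefore
\begin{equation}\label{eq:late}
t>\alpha D+Q\qquad\text{and}\qquad t-r_H>\alpha D .
\end{equation}

\begin{property}\label{prop:idle}
The machine is not idle just before time $t$.
\end{property}
\begin{proof}
Suppose it is. Since $r_H<t$, a heavy job is waiting. By the selection rule, this job or a heavier one is parked. Any job $x$ that is parked just before $t$ has $p_x\ge\alpha t>\alpha^2D>D/2$. So exactly one heavy job $x$ is parked. Let $p_x=1$. As $x$ is not tight,
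\[
t\le1/\alpha<R\le d_x\le D .
\]
If no other heavy job is waiting, all jobs in $H\setminus\{x\}$ arrive at or after $t$. Their total size is at most $D-t$, so $C\le D+1\le D+D/R<RD$, a contradiction.

Hence another heavy job $j$ is waiting. It is not parked and is not started, so some parked job has priority greater than $w_j$. That job is heavy and must be $x$. Thus
\[
D\ge d_j>\gamma_xd_x\ge\gamma_xR\ge R^2-\mu_x .
\]
By~\eqref{eq:late}, Lemma~\ref{lem:work} and~\eqref{eq:range},
\[
t>\alpha(R^2-\mu_x)+\alpha(\mu_x-1)=\alpha(R^2-1)\ge1/\alpha ,
\]
which is again a contradiction.
\end{proof}

\begin{property}\label{prop:heavy}
The job running just before time $t$ is light.
\end{property}
\begin{proof}
Suppose it is a heavy job $x$, and let $p_x=1$. By the choice of $t$, a job $y$ interrupts $x$ at time $t$. Rule (I1) would give $t<D/2$, contrary to~\eqref{eq:late}. So
\[
\alpha D<t<d_y(t)<1/\alpha .
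\]
In particular $d_x\le D<1/\alpha^2$, and $x$ is big at time $t$. If $x$ were tight at $t$, Lemma~\ref{lem:tight} would give $t<\alpha\le\alpha D$. Hence it is not tight, and $D\ge R$.

Suppose that a partner $z$ of $x$ has been released by time $t$.

\case{Case 1: $z$ is light.} Then $p(H)+p_z\le d_z\le\gamma D$, so
\[
C<1/\alpha+\gamma D-\alpha<\gamma D+1\le\gamma D+D/R=RD .
\]

\case{Case 2: $z$ is heavy.} Since $p_x+p_z>R>d_y(t)$, one of $x$ and $z$ follows $y$ in $\Sigma_t$. That job starts after time $t$ and has size greater than $\alpha$. Thus $D>t+\alpha>\alpha D+\alpha$, which gives $D>\alpha/(1-\alpha)>1/\alpha^2$.

\smallskip
Both cases are contradictory. So $x$ is eligible, and it becomes parked at time $t$. Lemma~\ref{lem:work} gives $Q\ge\alpha(t-1)$. By~\eqref{eq:late},
\[
t>\alpha R+\alpha(t-1)=\alpha^2+\alpha t .
\]
Hence $t>\alpha^2/(1-\alpha)>1/\alpha$, a contradiction.
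\end{proof}

Let $g$ be the light job that runs just before time $t$, and let $s$ be the start of this attempt. At time $t$, job $g$ completes or is interrupted. In either case $t\le s+p_g$.

\begin{property}\label{prop:pass}
All jobs in $H$ arrive after time $s$.
\end{property}
\begin{proof}
Suppose $x\in H$ arrives at or before $s$, and let $p_x=1$. By Observation~\ref{obs:basic}(b), $x$ is parked at time $s$ and $w_x/\gamma_x\le w_g<w_x$. Thus $\gamma_x>1$, which means $\gamma_x=R-\mu_x/R$. Let $u\le\mu_x$ be the time at which $x$ became parked. Put
\[
E=\gamma_xd_x,\qquad G=\{j: d_j\le E\}=\{j:w_j\ge w_x/\gamma_x\}.
\]
Then $H\cup\{g\}\subseteq G$ and $p(G)\le E$. Since $d_x\ge R$, we have $E+\mu_x\le Rd_x\le RD$. We obtain a contradiction by proving $C\le E+\mu_x$.

Let $[t',C]$ be the longest interval ending at $C$ that is filled with successful attempts of jobs in $G$. Then $t'\le t$. If $t'\le\mu_x$ we are done, so assume $t'>\mu_x\ge1$. No partner of $x$ arrives by time $s$, so
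\begin{equation}\label{eq:small}
p_j\le\alpha\quad\text{for every }j\in G\setminus\{x\}\text{ with }r_j\le s .
\end{equation}
After time $1$, such a job is never parked, and it is not interrupted by (I2) or (I3).

In particular, $g$ could be interrupted at time $t$ only by (I1). That would give $t<E/2\le\gamma D/2<\alpha D$. So $g$ completes and $t'\le s$.

Job $x$ is therefore parked throughout $[u,t']$. The machine became free at time $u$, so by the selection rule it runs only jobs of $G\setminus\{x\}$ in this interval. None of them is interrupted at time $t'$: under (I1) the interrupting job would belong to $G$ and have size greater than $t'>1$, contrary to~\eqref{eq:small}. None of them completes at $t'$ either, by the choice of $t'$. Hence the machine is idle just before $t'$.

At that moment $x$ is the only parked job in $G$, so no parked job has priority above $w_x/\gamma_x$. If any other job of $G$ were waiting, the machine would not be idle. Thus all jobs run in $[t',C]$, except for $x$, arrive at or after $t'$. As $t'<1/\alpha<E$, their total size is at most $E-t'$. It follows that $C\le E+1\le E+\mu_x$.
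\end{proof}

\begin{theorem}\label{thm:ub}
For every $R\in[R_1,R_2]$, the algorithm \ip with parameter $R$ is $R$-competitive. In particular, $1|r_j,\text{online},\text{restart}|WC_{\max}$ admits a deterministic arrival-driven algorithm with competitive ratio at most $R_1<1.7167$.
\end{theorem}
\begin{proof}
We continue with the counterexample. By Property~\ref{prop:pass} and~\eqref{eq:late}, we have $s<r_H<t$ and
\[
p_g>s+p_g-r_H\ge t-r_H>\alpha D .
\]
Let $y\in H$ arrive at time $r_H$. It satisfies the second condition of (I2) but does not interrupt $g$. Hence $w_y\le Rw_g$, and so $d_g\le RD$.

If the optimal schedule ran $g$ after all jobs of $H$, we would have
\[
C=t+p(H)\le r_H+p_g+p(H)\le d_g\le RD .
\]
So it runs $g$ before some job of $H$, and $p_g+p(H)\le D$. Then $RD<C\le s+D$, which gives $s>\alpha D$. It follows that $t>r_H+\alpha D>2\alpha D>D$.

Let $y'$ be a last job of $H$ to arrive, and let $u$ be its release time. We have $s<u<D<t$, so $y'$ arrives during the attempt of $g$ and does not interrupt it. Since
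\[
\alpha d_{y'}(u)\le\alpha D<\min\{s,p_g\},
\]
rule (I3) shows that $g$ is tight at time $u$.

Let $\sigma$ be the starting time of $g$ in $\Sigma_u$. By Lemma~\ref{lem:tight}, $\sigma<\alpha p_g\le\alpha D<s<r_H$. The schedule $\Sigma_u$ contains all jobs of $H$ and must run them after $g$. Hence $\sigma+p_g+p(H)\le D$. Applying Lemma~\ref{lem:tight} once more,
\[
C\le s+p_g+p(H)\le\sigma/\alpha+Rp_g+p(H)\le R\bigl(\sigma+p_g+p(H)\bigr)\le RD .
\]
This contradicts $C>RD$, so no counterexample exists.
\end{proof}

\begin{corollary}
The optimal competitive ratio of deterministic greedy algorithms is exactly $R_2$.
\end{corollary}
\begin{proof}
For $R=R_2$ we have $1/\alpha^2=R$, so every big job is tight. No job is ever parked, and \ip is greedy. The claim follows from Theorems~\ref{thm:lb} and~\ref{thm:ub}.
\end{proof}

\section{Conclusion}
We showed that restarts lower the deterministic competitive ratio for the weighted makespan with arbitrary processing times from $2$ to a value between $1.64$ and $1.7167$. For greedy algorithms our bounds match. We have not determined the exact ratio for general or for arrival-driven algorithms. The two lower bounds suggest one possible source of improvement: an algorithm may benefit from postponing an interruption beyond the arrival that calls for it.

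Our algorithm computes an offline optimum at each arrival, and we have not tried to make it run in polynomial time. It would also be interesting to know how much restarts help randomized algorithms, and whether they help on parallel machines.

\end{document}
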